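\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rule}{\mathcal{R}}
\newcommand{\bott}{\mathrm{bot}}
\newcommand{\Dec}{\mathrm{Dec}}

\title{Toeplitz subshifts with a prescribed automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the automorphism groups of infinite Toeplitz subshifts are exactly the countable subgroups of odometers that contain the generator. The odometer can be prescribed, and it can be replaced by any infinite minimal group rotation. A group of rank $d$ is realized with complexity $n^{d+o(1)}$, and the exponent is optimal. For odometers and groups of rank one, every superlinear bound on the complexity can be met.
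\end{abstract}

\section{Introduction}

An endomorphism of a subshift $X \subset S^\Z$ is a continuous map $X \to X$ commuting with the shift $\sigma$. The invertible endomorphisms form a countable group, the automorphism group of $X$. A basic problem is to find which groups arise in a given class of subshifts, and how large the complexity $p_X(n)$, the number of words of length $n$, has to be to support them.

For Toeplitz subshifts there is a well-known restriction. Every endomorphism induces a translation of the underlying odometer, and is determined by it. Thus the automorphism group is a countable subgroup of the odometer, and it contains the generator, which corresponds to $\sigma$.

Salo \cite{Sa17} showed that this group need not be finitely generated. He realized the subgroup $\langle (5/2)^i \;|\; i \in \N \rangle = \Z[1/2]$ of the $5$-adic integers with complexity $O(n^{1.757})$, and more generally $\Z[1/q]$ in the $p$-adic integers for primes $p > 2q$. Donoso, Durand, Maass and Petite \cite{DoDuMaPe17} gave non-finitely generated examples of complexity $O(n^{1+\epsilon})$, and realized every infinite finitely generated abelian group with cyclic torsion. They asked whether every countable subgroup of an odometer can be realized, and whether the complexity of a non-finitely generated example can be lowered further, say to $O(n \log n)$. Related work treats Toeplitz subshifts of finite topological rank \cite{GaLiPeSu25} and Toeplitz subshifts over other groups \cite{GoPe26}. For general minimal subshifts, Pavlov and Schmieding \cite{PaSc23} realized every countable locally finite group as the quotient of the automorphism group by the shift, with complexity arbitrarily close to linear.

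We show that the restriction above is the only one. The \emph{rank} of an abelian group is the supremum of those $d$ for which it contains $\Z^d$.

\begin{theorem}
\label{thm:Main}
Let $Z$ be an infinite compact metrizable abelian group, let $s \in Z$ generate a dense subgroup, and let $G \leq Z$ be a countable subgroup containing $s$. Then there is a minimal subshift $X$ which is an almost 1-1 extension of the rotation of $Z$ by $s$, and whose endomorphisms induce exactly the translations by elements of $G$. In particular, every endomorphism of $X$ is invertible, and the automorphism group is isomorphic to $G$.

If $G$ has finite rank $d$, we can take $p_X(n) \leq n^{d+o(1)}$. If $G$ has infinite rank and $f(n) \to \infty$ is given, we can take $p_X(n) \leq n^{f(n)}$ for all large $n$.
\end{theorem}

By a theorem of Cyr and Kra \cite[Theorem~1.2]{CyKr16}, $\Z^d$ does not embed in the automorphism group of a minimal subshift of complexity $o(n^d)$. So the exponent $d$ is optimal for every $G$ of rank $d$, and no polynomial bound is possible in infinite rank. We obtain two classifications.

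\begin{corollary}
\label{cor:Toeplitz}
A subgroup of an infinite odometer is the automorphism group of a Toeplitz subshift over that odometer if and only if it is countable and contains the generator.
\end{corollary}

\begin{corollary}
\label{cor:Abelian}
An abelian group is the automorphism group of an infinite minimal subshift if and only if it is countable and not a torsion group. Any element of infinite order can play the role of the shift.
\end{corollary}

Corollary~\ref{cor:Toeplitz} settles the first question of \cite{DoDuMaPe17}. The condition on the generator matters even for abstract torsion-free groups, see Example~\ref{ex:NoGenerator}. The second question is answered by the following sharper bound in rank one, which covers all the groups of \cite{Sa17}.

\begin{theorem}
\label{thm:RankOne}
In Theorem~\ref{thm:Main}, suppose that $Z$ is an odometer and $G$ has rank one, and let $f(n) \to \infty$. Then $X$ can be taken to be a binary Toeplitz subshift with $p_X(n) \leq n f(n)$ for all large $n$.
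\end{theorem}

This is best possible when $G$ is not finitely generated, since the shift generates a subgroup of finite index whenever $X$ is minimal and $\liminf p_X(n)/n < \infty$ \cite{CyKr15,DoDuMaPe16}.

Theorem~\ref{thm:RankOne} is proved by filling holes and shifting their contents, as in \cite{Sa17}. This produces only automorphisms that are of finite order modulo the shift. For Theorem~\ref{thm:Main} we use a hierarchy of configurations, each simulating the next, with the program stored in the configuration. This idea is due to G\'acs \cite{Ga01}, and Hochman \cite{Ho11} applied it to an automorphism of a subshift. As in the tilings of Durand, Romashchenko and Shen \cite{DuRoSh12}, each cell knows its coordinates in a larger cell. We have three further problems to solve. The hierarchy must fit a given group $Z$, it must run any number of commuting automorphisms at once, and it must admit no other endomorphisms. They are treated in Sections~\ref{sec:Groups}, \ref{sec:Simulation} and~\ref{sec:Example}, respectively.

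\section{Preliminaries}

The alphabet $S$ is finite, and $\sigma(y)_j = y_{j+1}$. Every endomorphism of a subshift is a block map, given by a local rule of some radius. Endomorphisms of minimal subshifts are surjective. We write $\T = \R/\Z$, and $\|\cdot\|$ is the maximum norm. We say that some data \emph{determine} other data if the latter are a function of the former, the function being the same at all positions.

Throughout, $Z$, $s$ and $G$ are as in Theorem~\ref{thm:Main}. If the open subgroups of $Z$ form a neighborhood basis of $0$, then $Z$ is an \emph{odometer} with \emph{generator} $s$. A minimal subshift $X$ is an \emph{almost 1-1 extension} of $Z$ if there is a continuous $\pi : X \to Z$ with $\pi \circ \sigma = \pi + s$ that has a fiber consisting of one point. The infinite Toeplitz subshifts are precisely the almost 1-1 extensions of infinite odometers \cite{Do05}.

If $\phi$ is an endomorphism of such an $X$, then $\pi \circ \phi - \pi$ is continuous and shift-invariant, so it is a constant $\hat\phi \in Z$. The homomorphism $\phi \mapsto \hat\phi$ is injective. Namely, two endomorphisms with the same constant agree at a point that they map into the one-point fiber, and thus on a dense orbit. We say $X$ \emph{realizes} $G$ if the image of this homomorphism is $G$. In that case all endomorphisms are invertible.

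Our subshifts come from arrays $x : G \to S$. The \emph{row} of $x$ at $g$ is the point $x^g \in S^\Z$ with $x^g_j = x(g + js)$. The next lemma is a form of the usual semicocycle construction \cite{Do05}.

\begin{lemma}
\label{lem:Arrays}
Suppose $x : G \to S$ has the following properties.
\begin{itemize}
\item[(A1)] It is locally constant in the topology that $G$ inherits from $Z$.
\item[(A2)] For every neighborhood $U$ of $0$ there is $R$ such that $x^g_{[-R,R]} = x^{g'}_{[-R,R]}$ implies $g - g' \in U$.
\item[(A3)] For every $h \in G$ there is $R$ such that $x^g_{[-R,R]}$ determines $x(g+h)$.
\end{itemize}
Then the closure $X$ of the set of rows is an almost 1-1 extension of $Z$ with $\pi(x^g) = g$, and every $h \in G$ equals $\hat\phi$ for some endomorphism $\phi$.
\end{lemma}

\begin{proof}
By (A1), $g \mapsto x^g$ is continuous, so $X$ is the orbit closure of $x^0$. The multiples of $s$ return to each neighborhood of $0$ with bounded gaps, so $x^0$ is uniformly recurrent and $X$ is minimal. By (A2), $x^g \mapsto g$ is well-defined and uniformly continuous, and it extends to $\pi : X \to Z$. If $y = \lim x^{g_i}$ and $\pi(y) = 0$, then $g_i \to 0$, so $y = x^0$. By (A3), $x^g \mapsto x^{g+h}$ extends to a block map.
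\end{proof}

\section{Toeplitz substitutions}

In this section we prove Theorem~\ref{thm:RankOne}. The notation introduced here is not used in later sections. Write $G$ as the union of subgroups $\langle s \rangle = H_0 \leq H_1 \leq \cdots$ with finite indices $q_n = [H_{n+1} : H_n]$. Let $D_0 = 4$ and $D_{n+1} = 4q_n$.

\begin{lemma}
There are open subgroups $Z = Z_0 > Z_1 > \cdots$ with trivial intersection, and elements $s = s_0, s_1, \ldots$, such that
\[ H_n \cap Z_n = \langle s_n \rangle \quad \mbox{and} \quad q_n s_{n+1} = P_n s_n, \quad \mbox{where } P_n = [Z_n : Z_{n+1}]. \]
Each $P_n$ can be taken as large as we like.
\end{lemma}

\begin{proof}
Let $Z_{n+1}$ be a small open subgroup of $Z_n$ that avoids the finitely many nonzero torsion elements of $H_{n+1}$. Then $H_{n+1} \cap Z_{n+1}$ is infinite cyclic. Since $H_n$ is dense, $s_n$ generates $Z_n/Z_{n+1}$, and $H_{n+1} = H_n + (H_{n+1} \cap Z_{n+1})$. So $H_n \cap Z_{n+1} = \langle P_n s_n \rangle$ has index $q_n$ in $H_{n+1} \cap Z_{n+1}$.
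\end{proof}

We require $P_n \geq 4 q_n^2 D_n$, and impose one more lower bound at the end.

\begin{lemma}
\label{lem:Digits}
Let $e_n, e'_n \in [0, 2q_n]$ be integers. If $g = \sum_n (e_n D_n s_n - e'_n s_{n+1})$ lies in $G$, then $e_n = 0$ for all large $n$.
\end{lemma}

\begin{proof}
For large $m$, the sum of the terms with $n \geq m$ lies in $H_m \cap Z_m$, so it equals $t_m s_m$ for an integer $t_m$. Comparing consecutive tails, we see that $P_m$ divides $t_m - e_m D_m$, and
\[ t_{m+1} = e'_m + q_m (t_m - e_m D_m)/P_m. \]
Hence $|t_{m+1}|/D_{m+1} \leq 5/8 + |t_m|/(16 D_m)$, and eventually $|t_m| < D_m$. Then $|t_m - e_m D_m| < P_m$, which forces $t_m = e_m D_m$ and $e_m = 0$.
\end{proof}

Let $w_n$ be the partial word of length $P_n$ with $1$ in positions $0$ and $1$, holes in positions $D_n, 2D_n, \ldots, q_n D_n$, and $0$ elsewhere. Define $y_n : G \cap Z_n \to \{0,1\}$ recursively as follows. For $g \in G \cap Z_{n+1}$ and $0 \leq j < P_n$, let
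\[ y_n(g + j s_n) = \left\{\begin{array}{ll}
y_{n+1}(g + a s_{n+1}), & \mbox{if } j = (a+1) D_n \mbox{ with } 0 \leq a < q_n, \\
(w_n)_j, & \mbox{otherwise.}
\end{array}\right. \]
Thus a row of $y_n$, read in direction $s_n$, is obtained by writing a row of $y_{n+1}$ into the holes of $w_n^\Z$. The recursion for $y_0$ fails to stop only on the compact set $K$ of sums
\[ k(a) = \sum_n \big((a_n+1) D_n s_n - a_n s_{n+1}\big), \qquad 0 \leq a_n < q_n, \]
and similarly for the other $y_n$. By Lemma~\ref{lem:Digits}, it always stops on $G$.

Let $x = y_0$. On a coset of $Z_m$ that misses $K$, the array $x$ is constant. On a coset that meets $K$ it takes both values, because $y_m$ does.

\begin{proof}[Proof of Theorem~\ref{thm:RankOne}]
Since $K$ is closed and disjoint from $G$, (A1) holds. In a row of $y_n$, the word $11$ occurs only where a copy of $w_n$ begins. So the row locally determines the residue modulo $Z_{n+1}$ and the row of $y_{n+1}$ written in it. Iterating gives (A2). For $h \in \langle s_m \rangle$, the row of $y_n$ at $g$ locally determines $y_n(g+h)$. This is trivial for $n = m$, and follows for $n < m$ by downward induction, because $h \in Z_{n+1}$. As $H_m = \langle s, s_m \rangle$, we get (A3). Let $X$ be given by Lemma~\ref{lem:Arrays}.

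Let $\phi$ be an endomorphism of radius $R$, and $c = \hat\phi$. As in \cite{BuKw90}, we compare holes. We claim that
\[ K - c \subset K + \{js \;|\; |j| \leq R\}. \]
If $k - c$ is a counterexample, then for large $m$ all points of $\pi^{-1}(k - c + Z_m)$ agree on $[-R,R]$. As $\phi$ is onto, all points of $\pi^{-1}(k + Z_m)$ agree at $0$, which is false.

Let $a^*_n = q_n - 1$. By the claim, $k(0) - c = k(a) + js$ and $k(a^*) - c = k(a') + j's$ for some $a, a', j, j'$. Subtracting,
\[ \sum_n (q_n - 1 + a_n - a'_n)(D_n s_n - s_{n+1}) \in G. \]
The $n$th coefficient lies in $[a_n, 2q_n]$, so $a_n = 0$ for large $n$ by Lemma~\ref{lem:Digits}. Then $c = k(0) - k(a) - js \in G$, and $X$ realizes $G$.

Finally, let $L_m = P_0 \cdots P_{m-1}$ and $L_m \leq L < L_{m+1}$. For $\ell \geq P_n$, a word of length at most $\ell$ in a row of $y_n$ is given by one of $P_n$ phases and a word of length at most $2 q_n \ell / P_n$ in a row of $y_{n+1}$. So a word of length $L$ in $X$ is given by one of $L_m$ phases and a word of length $\lfloor C_m L / L_m \rfloor \leq C_m P_m$ in a row of $y_m$, where $C_m = \prod_{n<m} 2q_n$. Such a row is zero outside blocks of length $q_m D_m + 1$, one in each period. The word meets at most $C_m + 1$ blocks, and is given by the position of the first one and the contents of their holes. Thus
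\[ p_X(L) \leq L_m \big(C_m L/L_m + q_m D_m + 1\big) 2^{q_m (C_m + 1)} \leq C'_m L, \]
where $C'_m$ depends only on $q_0, \ldots, q_m$. We choose $P_{m-1}$ so large that $f(L) \geq C'_m$ for all $L \geq P_{m-1}$.
\end{proof}

\section{Groups}
\label{sec:Groups}

We turn to Theorem~\ref{thm:Main}. The construction has \emph{levels} $n \geq n_0$, with parameters
\[ Q_n = 2^{n^2}, \qquad T_n = 2^n Q_n, \qquad \delta_n = 4^{-n}. \]
Bounds such as $n^{O(1)}$ and $n^{2+o(1)}$ on the data of level $n$ do not depend on $Z$, $G$, $n_0$ or any of our choices. We take $n_0$ so large that the finitely many inequalities we need between such quantities hold for all $n \geq n_0$. We often omit the subscript $n$.

Write $G$ as the union of subgroups $\langle s \rangle = H_{n_0} \leq H_{n_0+1} \leq \cdots$ with cyclic quotients. Let $d_n$ be the rank of $H_n$. Let $q_n$ be the order of $H_{n+1}/H_n$ if this is finite, and $q_n = 1$ otherwise. By repeating terms, we may assume
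\[ d_n, q_n \leq \log\log n, \]
and we can make $d_n$ grow as slowly as we wish.

\subsection{A tower of groups}

We define compact abelian groups $Z_n$ with subgroups $F_n \leq G_n \leq Z_n$, a basis $e_1, \ldots, e_{d_n}$ identifying $F_n$ with $\Z^{d_n}$, and isomorphisms $G_n/F_n \cong G/H_n$. We start with $Z$, $G$ and $\langle s \rangle$, with $e_1 = s$.

Given level $n$, let $\Delta$ be the $d \times d$ diagonal matrix with entries $Q, T, \ldots, T$. We will choose a continuous homomorphism $\chi : Z_n \to \T^d$ and a real matrix $M$ such that
\begin{equation}
\label{eq:M}
\chi(k) = M^{-1} k \bmod \Z^d \quad (k \in F_n), \qquad \|Mv - \Delta v\| \leq \|v\|/100 \quad (v \in \R^d).
\end{equation}
Write $[z,v]$ for the class of $(z,v)$ in the compact group $(Z_n \times \R^d)/\{(k,-k) \;|\; k \in F_n\}$, and set
\[ Z_{n+1} = \{[z,v] \;|\; \chi(z) + M^{-1} v = 0 \mbox{ in } \T^d\}, \qquad G_{n+1} = \{[g,v] \in Z_{n+1} \;|\; g \in G_n\}. \]
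The map $Jk = [0, Mk]$ embeds $F_n$ in $G_{n+1}$, and $[g,v] \mapsto g$ induces an isomorphism $G_{n+1}/JF_n \cong G_n/F_n \cong G/H_n$. Let $F_{n+1} \leq G_{n+1}$ be the preimage of $H_{n+1}/H_n$.

\begin{lemma}
We can choose $\chi$ and $M$ satisfying \eqref{eq:M} so that $F_{n+1}$ has a basis $e_1, \ldots, e_{d_{n+1}}$ with $Je_1 = q_n e_1$ and $Je_i = e_i$ for $2 \leq i \leq d_n$.
\end{lemma}

\begin{proof}
The continuous characters of $Z_n$ separate points. By duality, every homomorphism from a subgroup of $Z_n$ to $\T^d$ can be approximated on any finite set by continuous homomorphisms of $Z_n$. Approximating $k \mapsto \Delta^{-1} k$ gives \eqref{eq:M}. If $H_{n+1}/H_n$ is infinite, then $F_{n+1} \cong JF_n \oplus \Z$, and we are done.

Otherwise, let $g \in G_n$ represent a generator of $H_{n+1}/H_n$, and let $qg = k_0 \in F_n$. We approximate the homomorphism on $F_n + \langle g \rangle$ given by $k \mapsto \Delta^{-1} k$ and $g \mapsto (\Delta^{-1} k_0 - e_1)/q$. Then $\chi(g) - (M^{-1} k_0 - e_1)/q$ is a small element of $\T^d$ whose order divides $q$, so it is zero. Hence $s' = [g, (Me_1 - k_0)/q]$ lies in $G_{n+1}$, and $qs' = Je_1$. The $d$ elements $s', Je_2, \ldots, Je_d$ generate $F_{n+1}$, which has rank $d$, so they form a basis.
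\end{proof}

The elements of $G_n$ are the \emph{sites} of level $n$. Let $B(\rho)$ be the set of vectors of norm at most $\rho$ in $F_n$, the level being clear from the context. For finite $E \subset G_n$, define the finite set
\[ E^+ = \{0\} \cup \{[e,v] + ie_1 \;|\; e \in E, \ [e,v] \in G_{n+1}, \ \|M^{-1}v\| \leq 6, \ 0 \leq i < q\}. \]

\begin{lemma}
\label{lem:Contraction}
If $u \in F_n$ and $\|\Delta^{-1} u\| \leq 1$, then $(u + B(\rho))^+ \subset B(\rho^+)$, where
\[ \rho^+ = \max(4 q \rho/Q, \, 18q). \]
If $E_n \subset G_n$ is finite and $E_{m+1} = E_m^+$ for $m \geq n$, then $E_m \subset B(Q_m/4)$ for all large $m$.
\end{lemma}

\begin{proof}
For $e \in F_n$ we have $[e,v] = J M^{-1}(e+v)$. By \eqref{eq:M}, the elements of $(u + B(\rho))^+$ thus have norm at most $q(2\rho/Q + 9) \leq \rho^+$. The image of $E_n$ in $G/H_m$ is trivial for large $m$, and then $E_m \subset F_m$. From there on the first claim applies, and $\rho^+ \leq \max(\rho/2, 18q)$.
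\end{proof}

\subsection{Anchors and states}

The sites of level $n+1$ form a lattice in real space which is not aligned with the sites of level $n$. We round it, and let each site remember all the rounding errors below it to low precision. Enumerate the continuous characters of $Z$ as $\psi_{n_0}, \psi_{n_0+1}, \ldots$.

\begin{definition}
A \emph{chain of height $m$} consists of an element $g \in G$, vectors $v_n \in \R^{d_n}$ and numbers $r_n \in \R$ for $n_0 \leq n < m$, such that $r_n \equiv \psi_n(g) \bmod 1$ and the recursion $g_{n_0} = g$, $g_{n+1} = [g_n, v_n]$ gives elements $g_n \in G_n$. Its \emph{bottom} is $g$, its \emph{top} is $g_m$, and its \emph{coordinates} are
\[ V = (v_{m-1}, \ldots, v_{n_0}, r_{m-1}, \ldots, r_{n_0}) \in \R^{N_m}. \]
\end{definition}

The chains of height $m$ form a group under addition, every site of level $m$ is the top of one, and $N_m \leq m^{1+o(1)}$.

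\begin{lemma}
\label{lem:Chains}
A nonzero chain with top $0$ has $\|V\| \geq 1$. For each $j \leq N_m$, there is a chain $\alpha_j$ with top $0$ and $\|V(\alpha_j)\| \leq 1$ whose first nonzero coordinate is the $j$th, and equals $1$. Every site is the top of a chain with $\|V\| \leq 1/2$.
\end{lemma}

\begin{proof}
If the top and $v_{m-1}, \ldots, v_{n+1}$ vanish, then $g_{n+1} = 0$, which means that $v_n = -g_n$ is an integer vector. Every integer vector can occur here. If the top and all $v_n$ vanish, then $g = 0$ and the $r_n$ are arbitrary integers. This gives the first claim, and the chains $\alpha_j$ apart from the norm bound. Adding multiples of the $\alpha_j$, we can reduce coordinates to $[-1/2,1/2]$ one at a time, which gives the rest.
\end{proof}

A \emph{label} of $\mu \in G_m$ is a chain with top $\mu$, together with a vector
\[ \theta(\mu) \in \delta_m \Z^{N_m} \cap [-1/2,1/2]^{N_m}, \qquad \|\theta(\mu) - V\| \leq \tfrac34 \delta_m. \]
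By Lemma~\ref{lem:Chains}, each site has a finite, nonzero number of labels. We write $\bott(\mu)$ for the bottom of the chain.

Suppose all sites of level $n+1$ are labeled. The chain of $\nu \in G_{n+1}$ expresses it as $\nu = [A(\nu), v(\nu)]$, where $A(\nu) = g_n$ and $v(\nu) = v_n$. We call $A(\nu) \in G_n$ the \emph{anchor} of $\nu$. Two anchors lie in the same coset of $F_n$ exactly when their sites differ by an element of $JF_n$, and
\[ A(\nu + Jk) - A(\nu) = Mk + v(\nu) - v(\nu + Jk). \]
Since $\|v(\nu)\| \leq 1/2 + \delta_{n+1}$, and anchor differences are integer vectors,
\begin{equation}
\label{eq:Anchors}
\|A(\nu + Jk) - A(\nu) - \Delta k\| \leq 1 \qquad \mbox{if } \|k\| \leq 20.
\end{equation}
The vector inside this norm is found by rounding the $v_n$-part of $\theta(\nu) - \theta(\nu+Jk)$ to the nearest integer vector.

The \emph{parent} of $\mu \in G_n$ is the site $\nu$ for which $u = \mu - A(\nu)$ lies in $F_n$ and $\|\Delta^{-1} u\|$ is least, with ties broken by the lexicographic order of $u$. We call $u$ the \emph{offset} of $\mu$. Trying $\nu = [\mu, v]$ with $\|M^{-1} v\| \leq 1/2$ shows that offsets satisfy $\|\Delta^{-1} u\| \leq 3/5$. Distinct anchors are at least $9/10$ apart in the norm $\|\Delta^{-1} \cdot\|$, so
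\begin{equation}
\label{eq:Parent}
\nu \mbox{ is the parent of } A(\nu) + u \mbox{ whenever } \|u\| \leq Q/3.
\end{equation}

We now derive a label for $\mu$ from the label of its parent $\nu$. Fix the chains $\alpha_j$ of height $n$, and chains $\beta_i$ with top $e_i$ and $\|V(\beta_i)\| \leq 1$. Let $\tilde V(\alpha_j)$ and $\tilde V(\beta_i)$ be their coordinates rounded to multiples of $2^{-n^3}$. Deleting $v_n$ and $r_n$ from the label of $\nu$ gives a chain $\gamma$ with top $A(\nu)$ and a vector $\theta'$. For $j = 1, 2, \ldots, N_n$ in turn, choose the integer $k_j$ of least absolute value that puts the $j$th coordinate of
\[ \theta' + \sum_i u_i \tilde V(\beta_i) + \sum_j k_j \tilde V(\alpha_j) \]
in $[-1/2,1/2]$. Round this vector to $\delta_n \Z^{N_n}$ to get $\theta(\mu)$, and give $\mu$ the chain $\gamma + \sum_i u_i \beta_i + \sum_j k_j \alpha_j$. By induction $|k_j| \leq 2^j (1 + \sum_i |u_i|)$, so the sum of all $|u_i|$ and $|k_j|$ is at most $2^{2n^2}$. The error in $\theta(\mu)$ is therefore at most
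\[ \tfrac34 \delta_{n+1} + 2^{2n^2 - n^3} + \tfrac12 \delta_n \leq \tfrac34 \delta_n, \]
and we have a label.

Each derived label depends on finitely many labels of the next level. By compactness, we can label all levels so that each is derived from the next. We fix such a labeling.

\begin{definition}
A site is \emph{special} if its offset is $0$ and its parent has $\theta = 0$. The \emph{state} of $\mu$ is $\theta(\mu)$, together with a bit telling whether $\mu$ is special.
\end{definition}

A special site has $\theta = 0$, and its chain is the truncation of the chain of its parent. States of level $n$ are written as binary words of length $\ell_n \leq n^{2+o(1)}$. The offset of $\mu$ and the state of its parent $\nu$ determine both the state of $\mu$ and the element $\bott(\mu) - \bott(\nu)$ of $G$.

\begin{lemma}
\label{lem:NearZero}
Let $m \geq n_0$. For all $g \in G$ close enough to $0$ in $Z$, there are special sites $g = g_{n_0}, \ldots, g_m$ with $A(g_{n+1}) = g_n$. For $g = 0$, all of them are $0$.
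\end{lemma}

\begin{proof}
If $g_n$ is close to $0$ in $Z_n$, then by continuity of $\chi$ there is a small $v_n$ with $[g_n, v_n] \in G_{n+1}$, and this site is close to $0$ in $Z_{n+1}$. So $g$ is the bottom of a chain of height $m+1$ with $\|V\| < \delta_{m+1}/4$. For $g = 0$ we take the zero chain. By the first claim of Lemma~\ref{lem:Chains}, this is the chain in the label of its top $g_{m+1}$. Then $\|\theta(g_{m+1})\| < \delta_{m+1}$, so $\theta(g_{m+1}) = 0$. It follows in turn that $g_m, g_{m-1}, \ldots$ are special and carry the truncated chains.
\end{proof}

\section{Simulation}
\label{sec:Simulation}

We construct configurations $y_n : G_n \to \{0,1\}^{n^5}$ in which each symbol begins with the state of its site. The \emph{row} of radius $\rho$ at $\mu$ consists of the symbols $y_n(\mu + je_1)$ with $|j| \leq \rho$. The \emph{ball} of radius $\rho$ at $\mu$ is the restriction of $y_n$ to $\mu + B(\rho)$.

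A \emph{step} is a vector $\tau \in \{0\} \times \{-1,0,1\}^{d_n - 1}$. A \emph{rule} of level $n$ is a Boolean circuit of binary NAND gates which reads three symbols and outputs one symbol for each step. Its \emph{nodes} are its input bits and gates, and its output bits are designated nodes. The rule is \emph{correct at $\mu$} if, on the row of radius $1$ at $\mu$, it outputs the symbols $y_n(\mu + \tau)$.

Fix $n$, and suppose that we are given a configuration $y_{n+1}$ with the right states, a rule $\Rule_{n+1}$ with at most $2^{n/2}$ nodes (correct or not), and two binary words $b_n, b'_n$ of length $2^n$, called \emph{markers}. We define $y_n$ by placing a machine at each anchor.

\subsection{The machines}

For $\nu \in G_{n+1}$, let $w(\nu)$ be the concatenation of the symbols $y_{n+1}(\nu + ie_1)$ for $0 \leq i < q$. From $q$ copies of $\Rule_{n+1}$ we get a circuit with fewer than $2^n/64$ nodes, which reads the words $w(\nu + jJe_1)$ for $j = -1, 0, 1$. If $\Rule_{n+1}$ is correct at the $q$ sites $\nu + ie_1$, this circuit outputs $w(\nu + J\tau)$ for all steps $\tau$ of level $n$. Its input nodes have depth $0$.

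The machine of $\nu$ evaluates this circuit on a tape whose \emph{columns} are the integers. Bit number $c \geq 1$ of $w(\nu + jJe_1)$ is placed in column $jQ + Q/2 + c$. The gates are placed one per column, directly after the inputs with $j = 0$. Some columns have \emph{slots}. Each slot has a \emph{source}, which is a node, and a \emph{value}, which is a bit.
\begin{itemize}
\item The column of a gate has two slots. Their sources are the arguments of the gate, and their values are the values of these arguments.
\item For each step $\tau$ and each bit number $c$, column $Q/2 + c$ has a slot whose value is bit $c$ of $w(\nu + J\tau)$. Its source is the output node that is meant to compute this bit.
\item Column $0$ has a copy of each slot of the second kind with $c \leq \ell_{n+1}$. The values of these slots spell the states of the sites $\nu + J\tau$.
\end{itemize}
Note that slots of the last two kinds have the true values by definition, whether or not $\Rule_{n+1}$ is correct.

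The machine has a \emph{clock} $\kappa \in [0, T/8]$, and we call $\lfloor \kappa/(8Q) \rfloor$ the \emph{round}. There are $2^n/64$ complete rounds. Let $z(\kappa)$ be the function of period $8Q$ that moves by unit steps from $0$ to $2Q$, then to $-2Q$, and back to $0$. In round $r$, the \emph{bus} in column $i$ shows the value of the node in column $i + z(\kappa)$, if there is such a node and its depth is at most $r$. Otherwise it is blank.

A slot is at most $2Q$ columns from its source. If the source has depth $r$, we fix a \emph{filling time} $\kappa \geq 1$ in round $r$ at which the bus shows the source in the column of the slot. The slot is blank for smaller values of the clock, and holds its value from then on.

The \emph{program} of a column tells whether it holds an input, a gate or neither, and lists the depth of its node and the filling times of its slots. The program is the same for all $\nu$. The \emph{content} of a column at clock $\kappa$ consists of its program, its input bit if it has one, its slots and its bus symbol. Columns with $|i| \geq 4Q$ are always blank.

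Write vectors of $F_n$ as $u = (i,t) \in \Z \times \Z^{d-1}$, with $\|t\| = 0$ if $d = 1$. The machine of $\nu$ is \emph{present} at the sites $A(\nu) + u$, where $u$ ranges over
\[ \D = \{(i,t) \;|\; |i| \leq 4Q, \ |i| + \|t\| \leq 7T/8\}. \]
Its clock there is
\[ \kappa(t) = \min\big(T/8, \, \max(0, \, 3T/4 - \|t\|)\big). \]
So the machine has not started when $\|t\| \geq 3T/4$, and has finished when $\|t\| \leq 5T/8$. Letting the clock depend only on $\|t\|$ is what allows one computation to serve all directions.

The markers are carried on two further tracks, which are otherwise blank. The word $b_n$ occupies the columns $[1, 2^n]$. The word $b'_n$ occupies the columns $\lambda + [1, 2^n]$, where $\lambda = \min(Q/4, \|t\|)$ if $\nu$ is special, and $\lambda = Q/4$ otherwise.

\begin{definition}
The \emph{record} of $\nu$ at $A(\nu) + u$, for $u = (i,t) \in \D$, consists of the \emph{position} $u$, the state of $\nu$, the content of column $i$ at clock $\kappa(t)$, and the two marker symbols in that column. The symbol $y_n(\mu)$ is the state of $\mu$, followed by the records of all machines present at $\mu$ in lexicographic order of position. We call $y_n$ the \emph{encoding} of $y_{n+1}$.
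\end{definition}

By \eqref{eq:Anchors}, at most $5 \cdot 2^d$ machines are present at a site. A column has at most $3^d \ell_{n+1}$ slots, and a filling time has $O(n^2)$ bits. So a symbol takes $n^{4+o(1)}$ bits, and we write it in a fixed format of length $n^5$. The machine of the parent of $\mu$ is always present at $\mu$. Thus the records determine the offset of $\mu$, the state of its parent, and its own state.

\subsection{The rule}

\begin{lemma}
\label{lem:Rule}
There is a rule $\Rule_n$ with $n^{O(1)}$ nodes, not depending on $y_{n+1}$, $\Rule_{n+1}$ or the markers, with the following properties. It is correct at $\mu$ whenever $\Rule_{n+1}$ is correct at all sites of $\{\mu\}^+$, and it is always correct on $B(Q/4)$.
\end{lemma}

\begin{proof}
Given the row of radius $1$ at $\mu$ and a step $\tau$, we compute the records at $\mu + \tau$. Let $\nu$ be present at $\mu + \tau$, and write $u = \mu - A(\nu) = (i,t)$ and $u + \tau = (i,t')$. The norms of $t$ and $t'$ differ by at most $1$. Records of the same machine in adjacent symbols are recognized by their positions.

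\emph{Case 1: $u \in \D$.} We see the record of $\nu$ at $\mu$, and have to update it. If the clock or $\lambda$ changes, then $\|t\| \leq 3T/4$, so we also see columns $i \pm 1$, unless they are outside $[-4Q,4Q]$ and thus blank. A change of $\lambda$ shifts a track by one column.

Suppose the clock changes from $\kappa$ to $\kappa' = \kappa \pm 1$. Within a round, the bus shifts by one column. Otherwise $\{\kappa, \kappa'\} = \{8Qr - 1, 8Qr\}$ for some $r$. Then $|z(\kappa')| \leq 1$, and the slots of all gates of depth at most $r$ are filled at both times. So the new bus symbol can be computed from the content of column $i + z(\kappa')$. If $\kappa' = \kappa + 1$ is the filling time of a slot, we copy the new bus symbol into the slot. If $\kappa = \kappa' + 1$ is its filling time, we erase the slot.

The copying is the only operation that can go wrong, and it is right if $\Rule_{n+1}$ is correct at the sites $\nu + i'e_1$, $0 \leq i' < q$. These lie in $\{\mu\}^+$, because $\nu = [\mu, v(\nu) - u]$.

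\emph{Case 2: $u \notin \D$.} Now $|i| + \|t\| = 7T/8 + 1$ and $\|t'\| \geq 3T/4$, so the new record has clock $0$ and $\lambda = Q/4$. Choose a step $\tau^*$ such that $u - \Delta \tau^* = (i, t^*)$ has $\|t^*\| \leq T/2$. Looking at the largest coordinate of $t$ shows that $\|t^*\| \geq T/8 - 1$. Put
\[ \nu_j = \nu + J(\tau^* + je_1), \qquad j = -1, 0, 1. \]
By \eqref{eq:Anchors}, $\mu - A(\nu_j)$ is within distance $1$ of $(i - jQ, t^*)$. Therefore, if $|i - jQ| \leq 4Q$, column $i - jQ$ of the machine of $\nu_j$ appears in one of our three symbols. This machine has finished there, and has $\lambda = Q/4$.

We first have to detect $\nu$, that is, to find $u$ and the state of $\nu$. If $i \neq 0$, then $(i - \mathrm{sgn}\, i, t) \in \D$, and we see a record of $\nu$ at one of the sites $\mu \pm e_1$. If $i = 0$, we see column $0$ of the finished machine of $\nu_0$. It holds the state of $\nu$, and the two states give $A(\nu) - A(\nu_0)$. So we list all machines whose records we see, and all machines named in a finished column $0$ that we see, and keep those whose position at $\mu + \tau$ lies in $\D$.

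The program and the marker symbols of the new record are copied from column $i$ of $\nu_0$. If the program says that $i$ is an input column, then $i = jQ + Q/2 + c$, and we need bit $c$ of $w(\nu + jJe_1)$. It is in the slot for $-\tau^*$ in column $i - jQ$ of $\nu_j$. The bus shows this bit in an input column and is blank elsewhere, and all slots are blank. This completes the record.

Having all records, we sort them and compute the state of $\mu + \tau$ as in Section~\ref{sec:Groups}. If $\mu \in B(Q/4)$, then since $A(0) = 0$, all machines present at $\mu + \tau$ have finished at both $\mu$ and $\mu + \tau$. No slot is filled, so the result is right in any case.

We have described one algorithm for all levels. Besides the three symbols, it reads only the parameters of the level and the vectors $\tilde V(\alpha_j)$ and $\tilde V(\beta_i)$, which together have $n^{O(1)}$ bits. It performs $n^{O(1)}$ comparisons and arithmetic operations on numbers with $n^{O(1)}$ bits. Fixing the parameters, the standard conversion of polynomial-time algorithms to circuits gives $\Rule_n$.
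\end{proof}

Since $\Rule_n$ does not depend on $\Rule_{n+1}$, and $n^{O(1)} \leq 2^{(n-1)/2}$ for $n \geq n_0$, we can use these rules at all levels. Each symbol of an encoding depends on finitely many symbols of the next level. By compactness, for any choice of markers there are configurations $y_n$, $n \geq n_0$, each of which is the encoding of the next. By Lemmas~\ref{lem:Contraction} and~\ref{lem:Rule}, \emph{every rule is then correct at every site}. In particular, by iterating $\Rule_n$, the row of radius $2\rho$ determines the ball of radius $\rho$ at the same site.

We record how information passes between the levels.

\begin{lemma}
\label{lem:Levels}
Let $\nu \in G_{n+1}$.
\begin{itemize}
\item[(a)] For finite $E \subset G_n$, the restriction of $y_{n+1}$ to $\nu + E^+$ determines that of $y_n$ to $A(\nu) + E$. The only markers involved are $b_n$ and $b'_n$. In particular, the offset of a site and the ball of radius $\rho^+$ at its parent determine the ball of radius $\rho$ at the site.
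\item[(b)] The states of the sites $\nu + Jk$ with $\|k\| \leq 5$ determine the ball of radius $Q/4$ at $A(\nu)$.
\item[(c)] For integers $\rho \geq 1$, the row of radius $6Q\rho$ at $A(\nu)$ determines the row of radius $\rho$ at $\nu$, by a function that does not depend on any markers.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $e \in E$. The sites with anchor in $A(\nu) + e + F_n$ are those of the form $\nu' = \nu + [e,v]$, and
\[ A(\nu) + e - A(\nu') = v(\nu') - v(\nu) - v. \]
This integer vector is determined by $v$ and the states of $\nu$ and $\nu'$. If it lies in $\D$, then $\|M^{-1}v\| \leq 5$. The record of $\nu'$ depends only on its position, the markers, and the words $w(\nu' + Jk)$ with $\|k\| \leq 1$, and these words are read from $\nu + E^+$. The last claim follows from Lemma~\ref{lem:Contraction}.

(b) The machines present in this ball are among those of $\nu + jJe_1$, $|j| \leq 4$, and their positions are determined by the states. They have finished, so $z = 0$. The visible columns are within $Q/4 + 1$ of a multiple of $Q$, so they hold no nodes and their bus is blank. The only visible slots are those of column $0$, which hold states.

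(c) The row gives the ball of radius $3Q\rho$. In this ball we find the anchors of $\nu + jJe_1$, $|j| \leq \rho$, one after another, using \eqref{eq:Anchors} and the records with position $0$. Then we read each $w(\nu + jJe_1)$ from the input columns of its machine.
\end{proof}

The symbol $y_n(\mu)$ gives the offset of $\mu$, and rows determine balls. So (c) also shows that a long enough row at $\mu$ determines a row of any given radius at the parent of $\mu$.

\section{The example and its automorphism group}
\label{sec:Example}

Let $x = y_{n_0} : G \to S$, where $S = \{0,1\}^{n_0^5}$, and let $X$ be the closure of its set of rows. The \emph{ancestors} of $g \in G$ are the sites $\mu_{n_0} = g, \mu_{n_0+1}, \ldots$, each followed by its parent.

\begin{lemma}
\label{lem:Properties}
For any choice of markers, $x$ satisfies (A1), (A2) and (A3).
\end{lemma}

\begin{proof}
(A1) Given $h \in G$, let $E_{n_0} = \{h\}$ and $E_{n+1} = E_n^+$, and choose $m$ with $E_m \subset B(Q_m/4)$. For $g$ close to $0$, take the special sites $g_{n_0}, \ldots, g_{m+2}$ of Lemma~\ref{lem:NearZero}. By \eqref{eq:Parent}, the sites $g_{m+1} + Jk$ with $\|k\| \leq 5$ have parent $g_{m+2}$ and offset $Jk$, so their states do not depend on $g$. By Lemma~\ref{lem:Levels}(b), neither does the pattern of $y_m$ on $g_m + E_m$. By repeated use of Lemma~\ref{lem:Levels}(a), neither does $x(g+h)$.

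(A2) A long enough row at $g$ determines the symbols of its ancestors up to level $m$. These determine $g - \bott(\mu_m)$ and $\theta(\mu_m)$. The vector $\theta(\mu_m)$ gives $\psi_n(\bott(\mu_m))$ within $\delta_m$ for all $n < m$. So if $g$ and $g'$ have the same long row, then $\psi_n(g - g')$ is within $2\delta_m$ of $0$ for all $n < m$. As $m$ grows, these conditions define a neighborhood basis of $0$ in $Z$.

(A3) We show, for all $n$ and $h \in G_n$, that a long enough row at $\mu \in G_n$ determines $y_n(\mu + h)$. We use induction on the least $j$ such that the class of $h$ in $G/H_n$ lies in $H_{n+j}/H_n$. If $j = 0$, then $h \in F_n$, and rows determine balls. Otherwise, the row at $\mu$ determines the offset $u$, which has finitely many possible values, and a long row at the parent $\nu$. By induction, the latter row determines $y_{n+1}$ on $\nu + \{u+h\}^+$. Now apply Lemma~\ref{lem:Levels}(a).
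\end{proof}

It remains to exclude other endomorphisms. The two markers of a level come close together only at special sites, and a counting argument shows that a local rule cannot produce both from one of them.

Let $\rho_m = 2^m \prod_{n_0 \leq n < m} 6Q_n$. Enumerate all local rules over $S$ as $\Phi_{n_0}, \Phi_{n_0+1}, \ldots$, allowing repetitions, so that $\Phi_i$ has radius at most $i$. We use the same names for the block maps they define.

\begin{lemma}
\label{lem:Markers}
The markers can be chosen so that the following holds for all $n_0 \leq i \leq m$ and $g \in G$. If $\Phi_i(x^g)$ agrees with $x^0$ on $[-\rho_m, \rho_m]$, then the ancestor $\mu_{m+1}$ of $g$ is special.
\end{lemma}

\begin{proof}
Suppose the markers of the levels below $m$ have been chosen. The origin of every level is special, and is the anchor of the next origin. So the row of radius $2^m$ at $0 \in G_m$ displays both $b_m$ and $b'_m$. By Lemma~\ref{lem:Levels}(c), there is a function $\Dec$ on words, independent of all markers, such that
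\[ \Dec(x^0_{[-\rho_m,\rho_m]}) = (b_m, b'_m). \]

Now let $g \in G$. Applying $\rho \mapsto \rho^+$ to $2\rho_m$ at the levels $n_0, \ldots, m-1$ gives
\[ 2^{m+1} \prod_{n_0 \leq n < m} 24 q_n \leq Q_m/32. \]
By Lemma~\ref{lem:Levels}(a), the word $W = x^g_{[-2\rho_m, 2\rho_m]}$ is thus determined by the offsets of the ancestors below level $m$ and the ball of radius $Q_m/32$ at $\mu_m$. This ball is in turn determined by the offset of $\mu_m$, the ball of radius $18q_m$ at $\mu_{m+1}$, and the markers $b_m$ and $b'_m$. The offsets and the ball at $\mu_{m+1}$ are described by $m^{O(1)}$ bits, whatever the markers of level $m$ and above are.

Suppose $\mu_{m+1}$ is not special, and write $Q = Q_m$. We claim that the ball at $\mu_m$ contains symbols of at most one of the two markers. If it contained a symbol of $b'_m$ in a record of some $\nu$ with $\lambda < Q/4$, then $\nu$ would be special and
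\[ \|\mu_m - A(\nu)\| \leq Q/4 + 2^m + Q/32 \leq Q/3. \]
By \eqref{eq:Parent}, this would give $\nu = \mu_{m+1}$. So all visible symbols of $b'_m$ have $\lambda = Q/4$. By \eqref{eq:Anchors}, their distance from any visible symbol of $b_m$ is at least $Q/4 - 2^m - 1$, which exceeds the diameter of the ball. This proves the claim.

For a word $b$ of length $2^m$, let $\mathcal W(b)$ be the set of words obtained by the above recipe from arbitrary offsets and an arbitrary ball of level $m+1$, with marker pair $(b, 0^{2^m})$ or $(0^{2^m}, b)$. This set depends only on $b$ and the markers already chosen, and $|\mathcal W(b)| \leq 2^{m^{O(1)}}$. By the claim, $W \in \mathcal W(b_m) \cup \mathcal W(b'_m)$.

Call a pair $(b, b')$ \emph{bad} if, for some $i \leq m$ and some $W \in \mathcal W(b) \cup \mathcal W(b')$, the central subword of radius $\rho_m$ of $\Phi_i(W)$ is mapped to $(b,b')$ by $\Dec$. This makes sense because $i \leq \rho_m$. The number of bad pairs is at most
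\[ 2 \cdot 2^{2^m} \cdot m \cdot 2^{m^{O(1)}} < 2^{2 \cdot 2^m}. \]
We let $(b_m, b'_m)$ be a pair that is not bad.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Choose the markers by Lemma~\ref{lem:Markers}. By Lemmas~\ref{lem:Arrays} and~\ref{lem:Properties}, $X$ is an almost 1-1 extension of $Z$, and every element of $G$ is induced by an endomorphism.

Conversely, let $\phi$ be an endomorphism with local rule $\Phi_i$. Choose $y \in X$ with $\phi(y) = x^0$, and write $y = \lim_k x^{g_k}$. For each $m \geq i$ and all large $k$, Lemma~\ref{lem:Markers} shows that the ancestors of $g_k$ on the levels $i+1, \ldots, m+1$ are special. They then have a common bottom $a_k$, and $\psi_n(a_k)$ is within $\delta_{m+1}$ of $0$ for all $n \leq m$. As $m$ is arbitrary, $a_k \to 0$ in $Z$. The element $g_k - a_k$ is determined by the offsets and states of the ancestors up to level $i+1$, so it ranges over a finite subset of $G$. Hence $\pi(y) = \lim g_k \in G$, and $\hat\phi = -\pi(y) \in G$. Thus $X$ realizes $G$.

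We now count the words of length $L$. Let
\[ L_m = \prod_{n_0 \leq n < m} \frac{Q_n}{4q_n}, \]
and let $m$ be least with $L \leq L_m$. Then $\log_2 L_m \leq \log_2 L + m^2$ and $\log_2 L \sim m^3/3$. Applying $\rho \mapsto \rho^+$ repeatedly to $L$ gives at most $\max(L_m/L_n, 18 \log\log n)$ at level $n$. So a word of length $L$ in a row of $x$ is determined by the offsets of the ancestors below level $m$, and a ball of radius $18 \log\log m$ at level $m$. The number of choices for the offsets is at most
\[ \prod_{n_0 \leq n < m} (2T_n)^{d_m} \leq L_m^{d_m} \, 2^{m^{2+o(1)}}. \]
The ball has $m^{o(1)}$ sites, each with $m^{o(1)}$ records. In a record, the program and the marker symbols are determined by the position and the state. The position, the state and the rest of the content take $m^{2+o(1)}$ bits. Therefore
\[ p_X(L) \leq L^{d_m} \exp\big((\log L)^{2/3 + o(1)}\big). \]
If $G$ has finite rank $d$, then $d_m \leq d$. If the rank is infinite, we choose the $H_n$ so that $d_m + 1 \leq \inf_{L \geq m} f(L)$ for all large $m$.
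\end{proof}

\subsection{Some comparisons and additional information}

Corollary~\ref{cor:Toeplitz} is the case of Theorem~\ref{thm:Main} in which $Z$ is an odometer, combined with the embedding $\phi \mapsto \hat\phi$.

\begin{proof}[Proof of Corollary~\ref{cor:Abelian}]
The conditions are necessary, because the shift has infinite order and there are countably many local rules. Conversely, let $G$ be countable and abelian, and let $s \in G$ have infinite order. Enumerate the nonzero elements as $g_1, g_2, \ldots$. The characters $\psi$ with $\psi(g_i) \neq 0$ form a set of positive Haar measure in the dual of $G$, and $\psi \mapsto \psi(s)$ maps Haar measure to Lebesgue measure. So we can successively choose $\psi_i$ with $\psi_i(g_i) \neq 0$, such that $1, \psi_1(s), \psi_2(s), \ldots$ are rationally independent. Then $(\psi_i)_i$ embeds $G$ in $\T^\N$, and the image of $s$ generates a dense subgroup by Kronecker's theorem. Apply Theorem~\ref{thm:Main}.
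\end{proof}

For instance, Boyle, Lind and Rudolph \cite{BoLiRu88} gave a minimal subshift whose automorphism group contains $\Q$. We obtain one of complexity $n^{1+o(1)}$ whose endomorphism monoid is exactly $\Q$.

The question in \cite{DoDuMaPe17} is phrased for arbitrary countable groups embedded in an odometer. In that form the answer is negative, even for torsion-free groups.

\begin{example}
\label{ex:NoGenerator}
For a prime $p$, let $\Z_{(p)}$ be the group of rationals with denominator prime to $p$, and let $G = \bigoplus_p \Z_{(p)}$. This group embeds in the product of the groups of $p$-adic integers, which is an odometer. Suppose $G$ were embedded in some odometer $Z$ with its generator $s$ in the image. In $G$, the element $s$ is divisible by all primes outside a finite set $\Pi$. So the orders of the quotients of $Z$ by open subgroups involve only primes of $\Pi$. For $p \notin \Pi$, the summand $\Z_{(p)}$ is divisible by all primes of $\Pi$, and thus maps to zero in all these quotients. This is a contradiction, so $G$ is not the automorphism group of any Toeplitz subshift. \qed
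\end{example}

Finally, we point out what is left open. The exponent in Theorem~\ref{thm:Main} is optimal, but our bound exceeds $n^d$ by a factor $\exp((\log n)^{2/3+o(1)})$. We do not know whether this factor can always be replaced by an arbitrary function tending to infinity, as it can in Theorem~\ref{thm:RankOne}. We have also not determined whether the subshifts of Theorem~\ref{thm:Main} are uniquely ergodic. Those of Theorem~\ref{thm:RankOne} are, since the density $\prod_{n<m} q_n/P_n$ of their holes tends to zero, which makes them regular Toeplitz subshifts \cite{Do05}.

\begin{thebibliography}{99}

\bibitem{BoLiRu88}
M.~Boyle, D.~Lind and D.~Rudolph.
The automorphism group of a shift of finite type.
\emph{Trans. Amer. Math. Soc.} 306 (1988), 71--114.

\bibitem{BuKw90}
W.~Bu{\l}atek and J.~Kwiatkowski.
The topological centralizers of Toeplitz flows and their $\Z_2$-extensions.
\emph{Publ. Mat.} 34 (1990), 45--65.

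\bibitem{CyKr15}
V.~Cyr and B.~Kra.
The automorphism group of a shift of linear growth: beyond transitivity.
\emph{Forum Math. Sigma} 3 (2015), e5.

\bibitem{CyKr16}
V.~Cyr and B.~Kra.
The automorphism group of a minimal shift of stretched exponential growth.
\emph{J. Mod. Dyn.} 10 (2016), 483--495. arXiv:1509.08493.

\bibitem{DoDuMaPe16}
S.~Donoso, F.~Durand, A.~Maass and S.~Petite.
On automorphism groups of low complexity subshifts.
\emph{Ergodic Theory Dynam. Systems} 36 (2016), 64--95.

\bibitem{DoDuMaPe17}
S.~Donoso, F.~Durand, A.~Maass and S.~Petite.
On automorphism groups of Toeplitz subshifts.
\emph{Discrete Analysis} 2017:11.

\bibitem{Do05}
T.~Downarowicz.
Survey of odometers and Toeplitz flows.
\emph{Contemp. Math.} 385 (2005), 7--37.

\bibitem{DuRoSh12}
B.~Durand, A.~Romashchenko and A.~Shen.
Fixed-point tile sets and their applications.
\emph{J. Comput. System Sci.} 78 (2012), 731--764.

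\bibitem{Ga01}
P.~G\'acs.
Reliable cellular automata with self-organization.
\emph{J. Stat. Phys.} 103 (2001), 45--267.

\bibitem{GaLiPeSu25}
S.~Gao, R.~Li, B.~Peng and Y.~Sun.
Toeplitz subshifts of finite rank.
arXiv:2504.05582.

\bibitem{GoPe26}
J.~G\'omez and S.~Petite.
On the centralizer and normalizer groups of odometers and Toeplitz subshifts.
arXiv:2610.06488.

\bibitem{Ho11}
M.~Hochman.
Non-expansive directions for $\Z^2$ actions.
\emph{Ergodic Theory Dynam. Systems} 31 (2011), 91--112.

\bibitem{PaSc23}
R.~Pavlov and S.~Schmieding.
Local finiteness and automorphism groups of low complexity subshifts.
arXiv:2107.06062.

\bibitem{Sa17}
V.~Salo.
Toeplitz subshift whose automorphism group is not finitely generated.
\emph{Colloq. Math.} 146 (2017), 53--76. arXiv:1411.3299.

\end{thebibliography}

\end{document}
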